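# Lindahl Equilibrium and Equity with Arbitrary Outcomes and Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gul and Pesendorfer proved that, with finitely many agents and outcomes, the Lindahl equilibrium payoffs of a collective choice market are the equitable payoffs of the associated bargaining problem. We determine the form this equivalence takes without finiteness. The original statement fails even for two agents choosing a point in an interval. For every outcome space, population and income distribution, however, a payoff is a Lindahl payoff if and only if it is equitable against each finite set of alternatives. This holds, in turn, if and only if it passes an explicit test that involves no prices. For compact $n$-person problems, the Lindahl payoffs are the closure of the equitable payoffs at almost every income vector; exceptions can occur exactly when $n\ge3$. For compact problems with an atomless population of finitely many types, no closure is needed. We give two applications. The first is a core equivalence theorem. The second shows that, among monotone concave utilities, the equivalence requires expected utility.

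## 1. Introduction

Suppose a community must reach a joint decision and cannot use transfers. It can hand its members budgets of artificial money, quote each of them personal prices for the social outcomes, and adopt a lottery that all of them demand and that maximizes revenue. Gul and Pesendorfer (2020) identified the sense in which this procedure is fair. Their main theorem says that its payoffs are the *equitable* ones: the feasible payoffs that result from equal division in some simplex that dominates the feasible set.

That theorem concerns finitely many agents and outcomes. Many collective decisions concern a location, a rate or a budget share, and many are made for a large population. In this paper, we remove both restrictions.

An example shows that the statement has to change. Ann and Bob have equal incomes and must choose a site $t\in[0,1]$ for a joint venture. Ann's utility is $1-t^2$, Bob's is $1+t$, and disagreement gives both zero. Charge Ann $1-t$ and Bob $1+t$ for site $t$. All sites raise the same revenue. With one unit of money, Ann can just afford her favorite site, $t=0$, and Bob can afford nothing better. Hence $(1,1)$ is a Lindahl payoff. It is not equitable. A small increase in $t$ gives Bob a first-order gain and Ann a second-order loss, so no dominating triangle has $(1,1)$ on its frontier.

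Theorem 1, our main result, gives the general equivalence. A payoff is a Lindahl payoff if and only if it can be defended by a simplex against every *finite* list of alternatives. The theorem makes no topological assumption and allows any measure space of agents.

Theorem 1 also gives a direct test, which adds to the original theorem even for finite problems. When a lottery is proposed against the incumbent payoff, each winner reports her proportional gain. Each loser reports the fraction of the lottery that she would have to veto to make the remainder acceptable. The incumbent is a Lindahl payoff exactly when gains never outweigh vetoes. With $n$ agents, it is enough to check lotteries over $n$ outcomes, and this number is the best possible.

We then ask how much of the original statement survives. In the example, $(1,1)$ is a limit of equitable payoffs, and one may conjecture that this is always so. Theorem 2 settles the conjecture for compact problems. It is true for two agents and false for three or more, but in every given problem it is true for almost all incomes. Theorem 3 shows that the original equality returns when each agent is replaced by a continuum of identical agents.

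Our first application identifies the Lindahl payoffs with those that no coalition blocks in any replica of the market. Our second shows that expected utility cannot be relaxed to concave utility, even for a single agent.

### 1.1 Related Literature

The closest work is Gul and Pesendorfer (2020) and its published version, Gul and Pesendorfer (2025). The latter allows unequal incomes, calls the resulting solution the weighted Nash bargaining set, and shows that equilibria lie in a pseudo core. Both have finitely many outcomes. The market, the dominating simplices and the use of truncated utilities as prices are theirs. Markets for lotteries with artificial money go back to Hylland and Zeckhauser (1979).

Fain, Goel and Munagala (2016), Kroer and Peters (2025) and Tao and Zheng (2025) relate the Lindahl equilibria of Foley (1970) to Nash welfare and convex programs when there are finitely many public goods. Our test modifies proportional fairness (Kelly (1997)), the first-order condition for Nash welfare. The modification accounts for the fact that a consumer can buy at most one unit of probability.

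The proof of our core equivalence follows Debreu and Scarf (1963). With public goods, such results need a suitably strong notion of blocking; see Vasil'ev, Weber and Wiesmeth (1995) and Florenzano and del Mercato (2006). For private goods with satiation, Konovalov (2005) and Braverman, Liu, Xue and Zhou (2026) obtain equivalence for the rejective core.

Theorem 2 is in the spirit of Arrow, Barankin and Blackwell (1953), who approximate efficient points by points with strictly positive supporting weights. Here the approximating points must also respect given incomes, and this can fail. The compactness argument for Theorem 1 adapts a device of Delbaen and Schachermayer (1994) and Žitković (2010).

## 2. Markets with General Outcomes and Populations

The agents form a probability space $(I,\omega)$, where $\omega(S)$ is the share of total income held by the group $S$. Statements about all agents are meant to hold almost everywhere. When there are $n$ agents, we assume that every share $\omega_i$ is positive.

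The outcomes form a measurable space $K$. Let $Q$ be the set of *lotteries*, that is, probability measures on $K$, and let $\delta_j$ be the lottery that yields $j$ for sure. Let $\bar Q$ be the set of *plans*, that is, measures of mass at most one. The mass that a plan leaves unused goes to disagreement, which has utility zero. We write $f\cdot r$ for $\int f\,dr$, $a^+$ for $\max\{a,0\}$, $e$ for the constant $1$ and $e^i$ for the $i$th unit vector.

Agent $i$ has utility $u_i(j)\ge0$ for outcome $j$ and utility $u_i\cdot r$ for plan $r$. The function $u$ is jointly measurable and each $u_i$ is bounded. Everyone has a stake in the decision: there is $r^0\in Q$ with $u_i\cdot r^0>0$ for all $i$. We call these data a *collective choice problem*.

A price system is a jointly measurable $p:I\times K\to[0,\infty]$. We quote each agent's prices in units of her own income. Thus agent $i$ solves
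$$\max_{r\in\bar Q}\ u_i\cdot r\quad\text{subject to}\quad p_i\cdot r\le1,$$
and the firm's revenue from $r$ is $R(r)=\int p_i\cdot r\,d\omega$.

**Definition:** *A price system $p$ and a lottery $q$ form a Lindahl equilibrium if $q$ maximizes $R$ over $Q$ and, for every $i$, $q$ is a cheapest solution to $i$'s problem.*

We write $L(u)$, or $L_\omega(u)$, for the set of equilibrium payoffs $u\cdot q=(u_i\cdot q)_{i\in I}$. An infinite price makes an outcome unavailable to an agent. Since equilibrium revenue is at most $1$, each outcome is unavailable only to a null set of agents. In particular, with $n$ agents all equilibrium prices are finite, and with finite $K$ as well the definition is that of Gul and Pesendorfer. All proofs are in the appendix.

**Lemma 1:** *Lindahl payoffs are strictly positive and Pareto efficient. If $K$ is a compact metric space and each $u_i$ is continuous, a Lindahl equilibrium exists.*

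## 3. Equity in the Bargaining Problem

The bargaining problem $B_u$ is the set of measurable profiles $y$ such that $0\le y\le u\cdot r$ for some $r\in Q$.

Let $c$ and $x$ be measurable profiles with $0\le c_i<x_i$ for all $i$. The *simplex with base $c$ and fair outcome $x$* is
$$\Big\{y\ge c\ \Big|\ \int\frac{y_i-c_i}{x_i-c_i}\,d\omega\le1\Big\}.$$
It describes the division of one unit of surplus above $c$, and $x$ is the division in proportion to incomes. The simplex *dominates* a set $Y$ if each element of $Y$ lies weakly below some point of the simplex. Equivalently,
$$\int\frac{(y_i-c_i)^+}{x_i-c_i}\,d\omega\le1\qquad\text{for all }y\in Y.\tag{1}$$

**Definition:** *A payoff $x\in B$ is equitable if it is the fair outcome of a simplex that dominates $B$. It is finitely equitable if, for every finite $Y\subset B$, it is the fair outcome of a simplex that dominates $Y$.*

Let $E(B)$ and $E^*(B)$ be these two sets; we add the subscript $\omega$ when incomes vary. For $n$ agents with equal incomes, $E$ is the equitable solution of Gul and Pesendorfer (2020). Clearly $E(B)\subset E^*(B)$. If $K$ is finite, the two sets coincide, because the left side of (1) is convex and nondecreasing in $y$.

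Our second criterion does not refer to any other bargaining problem. Fix a strictly positive payoff $x$ and a lottery $r$. If $u_i\cdot r<x_i$, agent $i$'s *veto share* is
$$\min\Big\{1-f\cdot r\ \Big|\ f:K\to[0,1]\text{ measurable},\ \int f\,(u_i-x_i)\,dr\ge0\Big\}.$$
This is the least probability she must strike from $r$ so that, conditional on what remains, she does as well as at $x$. Her *support* for $r$ is
$$s_i(r,x)=\begin{cases}(u_i\cdot r-x_i)/x_i&\text{if }u_i\cdot r\ge x_i,\\ -\text{(her veto share)}&\text{otherwise.}\end{cases}$$

**Definition:** *The lottery $r$ is an objection to $x$ if $\int s_i(r,x)\,d\omega>0$.*

Lemma A1 shows that the minimum above is attained and that $s_i$ is measurable in $i$.

For example, take three agents with equal incomes and two outcomes, with payoffs $(1,1,1)$ and $(3,1,0)$. Against the first payoff, the second outcome has supports $2$, $0$ and $-1$. It is therefore an objection.

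## 4. Finite Equity and Lindahl Equilibria

Theorem 1 ties both criteria to the market.

**Theorem 1:** *For every collective choice problem:*

*(i) $L(u)=E^*(B_u)$.*

*(ii) A strictly positive $x\in B_u$ is in $L(u)$ if and only if there is no objection to it.*

*(iii) If there is an objection to such an $x$, there is one with finitely many outcomes. With $n\ge2$ agents there is one with at most $n$ outcomes, and this bound cannot be lowered.*

For finite $K$, part (i) reads $L(u)=E(B_u)$. It thus contains the theorem of Gul and Pesendorfer and extends it to every population.

The proof rests on a one-parameter family of price schedules. For $v\ge0$ and $1\le\lambda<\infty$, let
$$\phi(\lambda,v)=\big(1+\lambda(v-1)\big)^+.$$
Let $\phi(\infty,v)$ be the limit as $\lambda\to\infty$. It equals $0$, $1$ or $\infty$ according as $v<1$, $v=1$ or $v>1$. A measurable $\lambda:I\to[1,\infty]$ *sustains* a strictly positive $x\in B_u$ if
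$$\int\phi\big(\lambda_i,u_i(j)/x_i\big)\,d\omega\le1\qquad\text{for all }j\in K.\tag{2}$$
Finite values of $\lambda$ correspond to simplices: for $c_i=x_i(1-1/\lambda_i)$, the integrand in (1) is $\phi(\lambda_i,y_i/x_i)$.

We show that $1+s_i(r,x)$ is the infimum of the cost of $r$ to agent $i$ over these schedules. If there is no objection, a separation argument yields schedules that nearly satisfy (2) on any finite set of outcomes. A compactness argument then yields a single $\lambda$ for all outcomes. In this limit some $\lambda_i$ may become infinite, as Ann's does in the introduction. The simplex then degenerates, but the prices remain well defined.

**Corollary 1:** *A lottery $q$ is part of a Lindahl equilibrium if and only if $x=u\cdot q$ is strictly positive and is sustained by some $\lambda$. In that case, $p_i=\phi(\lambda_i,u_i/x_i)$ are equilibrium prices. The payoff $x$ is equitable if and only if $\lambda$ can be chosen finite.*

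Next, we compare $L$ with $E$ itself. Call an $n$-person problem *compact* if $B_u$ is compact. This holds when $K$ is a compact metric space and utilities are continuous. Every compact, convex, comprehensive and full-dimensional $B\subset\mathbb R^n_+$ with disagreement point $0$ arises in this way: take $K=B$.

We let incomes range over $\mathbb R^n_{++}$, with the understanding that only their ratios matter. An income vector $\omega$ is *exceptional* if $L_\omega(u)\ne\operatorname{cl}E_\omega(B_u)$.

**Theorem 2:** *For every compact $n$-person problem:*

*(i) The graph of $\omega\mapsto L_\omega(u)$ is the closure, in $\mathbb R^n_{++}\times B_u$, of the graph of $\omega\mapsto E_\omega(B_u)$.*

*(ii) The exceptional incomes lie in a countable union of Lipschitz hypersurfaces. In particular, they have Lebesgue measure zero.*

*(iii) If $n=2$, no income vector is exceptional.*

*For every $n\ge3$ and every $\omega$, there is a compact problem whose exceptional set contains $\omega$ and a nonempty relatively open subset of a hyperplane.*

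The last statement shows that the codimension in (ii) is sharp and that equal incomes can be exceptional.

The idea behind (ii) is to give a little more income to the agents with $\lambda_i>1$. This creates enough slack in (2) to make every $\lambda_i$ finite and to absorb any further change in incomes of somewhat smaller size. Each Lindahl payoff is therefore approximated by equitable payoffs along an open cone of income changes.

For the next result, say that a problem has *finitely many types* if only finitely many utility functions occur. Call it compact if the problem with one agent of each type is compact.

**Theorem 3:** *In a compact problem with finitely many types, every Lindahl payoff arises at prices that are continuous functions of the buyer's own utility. If, in addition, $\omega$ is atomless, then $L(u)=E(B_u)$. With a continuum of types this equality can fail, even if $\omega$ is atomless, $K=[0,1]$ and utilities are continuous.*

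Thus, in compact $n$-person problems, a payoff is a Lindahl payoff exactly when it becomes equitable once each agent is divided into a continuum of clones. The clones of an agent like Ann receive different bases $c_i$. Each base is below her payoff, but together they approach it as fast as is needed.

## 5. Applications

This section considers finitely many agents. We first use objections to construct blocking coalitions, and then examine the role of expected utility.

### 5.1 Core Equivalence

In the *$m$-fold replica* of an $n$-person problem there are $m$ copies of each agent, and each copy of $i$ controls $\omega_i$ units of probability. A unit spent on outcome $j$ supplies one unit of $j$ to each type, and the copies of a type must share it. Consumption is therefore joint across types and rival within a type.

Let $x\in B_u$ give every copy of $i$ the payoff $x_i$. A coalition with $t_i\le m$ copies of each $i$ *blocks* $x$ if there are a measure $\nu$ on $K$ and plans $r_i$ such that $\nu(K)\le\sum_i\omega_it_i$ and
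$$t_ir_i\le\nu,\qquad u_i\cdot r_i\ge x_i\qquad\text{whenever }t_i>0,$$
with at least one of the utility inequalities strict. For $m=1$, a coalition simply chooses the outcome with probability equal to its share of income.

**Theorem 4:** *For every outcome space, $x\in B_u$ is a Lindahl payoff if and only if it is blocked in no replica.*

Replication is needed. In the example of Section 3, $(1,1,1)$ is not blocked when $m=1$. Agent 1 cannot get more than $1$ alone, agents 2 and 3 need the whole unit of probability, and the payoff is efficient. When $m=2$, two copies of agent 1 and one copy of agent 2 block it by spending their unit on the second outcome.

### 5.2 Non-Expected Utility

Let $K$ be finite. Suppose one agent has a utility $U:\bar Q\to\mathbb R_+$ that is continuous, concave, nondecreasing, zero at $0$ and not constant on $Q$. The definitions of $L$, $B$, $E$ and $E^*$ apply with $U(r)$ in place of her expected utility, and the bargaining problem remains compact and convex. A *society for $U$* consists of this agent and finitely many expected utility maximizers, with arbitrary positive incomes.

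**Theorem 5:** *$L=E^*$ in every society for $U$ if and only if $U$ is linear. If $U$ is not linear, then in some society for $U$ there is an equitable payoff that is not a Lindahl payoff.*

The reason is that linear prices must support $U$ through its tangent at the chosen lottery, while a simplex need only dominate the values of $U$. The proof constructs a society that exploits any gap between the two.

## 6. Conclusion

The equivalence between Lindahl equilibrium and equity holds for all outcome spaces and populations, provided that the simplex defending a payoff may depend on the finite list of alternatives raised against it. In compact $n$-person problems, this proviso amounts to taking a closure at almost every income vector.

We have kept the assumption that no outcome is worse than disagreement. Theorems 2 and 4 concern finitely many agents, and Theorem 4 considers only payoffs that treat copies alike. We leave open whether the generic closure result has a counterpart for a continuum of types.

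## 7. Appendix

### 7.1 Proofs of Theorem 1, Corollary 1 and Lemma 1

Fix a strictly positive $x\in B_u$. Write $v_i=u_i/x_i$ and $\tau_i(r)=1+s_i(r,x)$.

**Lemma A1:** *For every $r\in Q$,*
$$\tau_i(r)=\inf_{1\le\lambda<\infty}\int\phi(\lambda,v_i)\,dr.$$
*If $\tau_i(r)>0$, there is a plan $r_i$ with $\tau_i(r)r_i\le r$ and $u_i\cdot r_i=x_i$.*

**Proof:** Drop the index $i$. If $v\cdot r\ge1$, then $\int\phi(\lambda,v)\,dr\ge1+\lambda(v\cdot r-1)\ge v\cdot r=\tau(r)$, with equality at $\lambda=1$. The required plan is $r/\tau(r)$.

Suppose $v\cdot r<1$. For every $f$ admitted in the definition of the veto share and every finite $\lambda$,
$$\int\phi(\lambda,v)\,dr\ \ge\ \int f\,(1+\lambda(v-1))\,dr\ \ge\ f\cdot r.\tag{3}$$
It is enough to find $f$ with $\int f(v-1)\,dr=0$ such that $f\cdot r$ is the infimum of the left side. The required plan then has density $f/\tau(r)$ with respect to $r$.

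If $r(v>1)=0$, take the indicator of $\{v=1\}$ and let $\lambda\to\infty$.

Otherwise, $H(c)=\int_{\{v>c\}}(v-1)\,dr$ is nondecreasing and right-continuous on $[0,1)$, and positive near $1$. Let $c$ be the least point with $H(c)\ge0$. Then $\int_{\{v\ge c\}}(v-1)\,dr\le0$. For $c>0$ this follows by taking left limits, and for $c=0$ it follows from $v\cdot r<1$. Let $f$ equal $1$ on $\{v>c\}$, $0$ on $\{v<c\}$, and a constant in $[0,1]$ on $\{v=c\}$, chosen so that $\int f(v-1)\,dr=0$. Both inequalities in (3) are then equalities at $\lambda=1/(1-c)$. □

The infimum may be taken over rational $\lambda$, so $\tau_i(r)$ is measurable in $i$.

**Lemma A2:** *Suppose $\lambda$ sustains $x$. Let $p_i=\phi(\lambda_i,v_i)$, and let $q\in Q$ satisfy $u\cdot q\ge x$. Then $u\cdot q=x$, $p_i\cdot q=1$ for all $i$, and $(p,q)$ is a Lindahl equilibrium. Moreover,*
$$\int\phi(\lambda_i,y_i/x_i)\,d\omega\le1\qquad\text{for all }y\in B_u,\tag{4}$$
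*and $x\in E^*(B_u)$.*

**Proof:** For every plan $r$,
$$p_i\cdot r\ge\phi(\lambda_i,v_i\cdot r).\tag{5}$$
For finite $\lambda_i$, this is Jensen's inequality together with $\phi(\lambda_i,0)=0$. For $\lambda_i=\infty$, note that $v_i\cdot r>1$ implies $r(v_i>1)>0$, while $v_i\cdot r=1$ implies $r(v_i>1)>0$ or $r(v_i=1)=1$.

By (5), a plan with utility $x_i$ costs at least $1$ and a better plan costs more than $1$. By (2) and Tonelli's theorem, $R(r)\le1$ on $Q$. Hence $p_i\cdot q=1$ and $u_i\cdot q=x_i$ for all $i$, and $(p,q)$ is an equilibrium. Integrating (5) over $i$ gives (4), since $\phi$ is nondecreasing in its second argument.

Let $Y\subset B_u$ be finite. If $\lambda_i<\infty$, set $c_i=x_i(1-1/\lambda_i)$. If $\lambda_i=\infty$, let $c_i$ be the largest element of $\{0\}\cup\{y_i\mid y\in Y,\ y_i<x_i\}$. In both cases $(y_i-c_i)^+/(x_i-c_i)\le\phi(\lambda_i,y_i/x_i)$ for $y\in Y$. Thus (4) implies (1). □

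**Proof of Theorem 1:** In any equilibrium $(p,q)$ we have $R(r^0)\le R(q)\le1$. Almost every agent can therefore afford a positive multiple of $r^0$, so Lindahl payoffs are strictly positive. Finitely equitable payoffs are strictly positive by definition. For a strictly positive $x\in B_u$, consider the statements:

- (a) $x\in L(u)$;
- (b) $x\in E^*(B_u)$;
- (c) there is no objection to $x$;
- (d) there is no objection to $x$ with finitely many outcomes;
- (e) some $\lambda$ sustains $x$.

By Lemma A2, (e) implies (a) and (b). Clearly (c) implies (d). To see that (b) implies (d), let $r$ be a lottery on a finite set $F$. Apply (1) to $Y=\{u(j)\mid j\in F\}$, average with respect to $r$, and use Lemma A1 to get $\int\tau_i(r)\,d\omega\le1$. The five statements are therefore equivalent once we prove the next two implications.

*(a) implies (c).* Let $(p,q)$ be an equilibrium with payoff $x$ and let $r\in Q$. Then $p_i\cdot r<\infty$ for almost every $i$. Fix such an agent and write $\tau=\tau_i(r)$ and $a=p_i\cdot q\le1$.

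If $\tau>0$, the plan $r_i$ of Lemma A1 costs at least $a$, because $q$ is a cheapest solution. Hence $p_i\cdot r\ge\tau a$, and this also holds if $\tau=0$. If $\tau>1$, then $i$ strictly prefers $r$ to $q$. In that case $a=1$, since otherwise she could afford to mix in a little of $r$. So $(\tau-1)(1-a)\le0$ in all cases, and
$$s_i(r,x)=\tau-1\le\tau a-a\le p_i\cdot r-p_i\cdot q.$$
Integrating yields $\int s_i(r,x)\,d\omega\le R(r)-R(q)\le0$.

*(d) implies (e).* Let $G_j(\lambda)$ be the left side of (2). For a nonempty finite $F\subset K$ and $\varepsilon>0$, let $\Lambda(F,\varepsilon)$ be the set of measurable $\lambda:I\to[1,\infty]$ with $G_j(\lambda)\le1+\varepsilon$ for all $j\in F$.

*Step 1: $\Lambda(F,\varepsilon)$ has a bounded element.* Since $v_i(j)\le1+\tau_i(\delta_j)$, (d) implies that $v_i(j)$ is integrable in $i$. So $G_j$ is finite and convex on bounded $\lambda$. The set
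$$Z=\{z\in\mathbb R^F\mid z\ge(G_j(\lambda))_{j\in F}\text{ for some bounded measurable }\lambda\ge1\}$$
is nonempty, convex and closed upward. Suppose it omits $(1+\varepsilon)e$. By separation, there is a lottery $r$ on $F$ with $\sum_jr^jG_j(\lambda)\ge1+\varepsilon$ for all bounded $\lambda\ge1$.

Enumerate the rationals in $[1,\infty)$, starting with $1$. Let $\lambda_i^k$ be the first minimizer of $\int\phi(\cdot,v_i)\,dr$ among the first $k$ of them. Each $\lambda^k$ is bounded and measurable. By Lemma A1 and dominated convergence,
$$\sum_jr^jG_j(\lambda^k)\to\int\tau_i(r)\,d\omega\le1,$$
a contradiction.

*Step 2: passage to all outcomes.* The sets $\Lambda(F,\varepsilon)$ are nonempty, and the intersection of any two contains a third. They are closed under midpoints, because $\phi(\cdot,v)$ is midpoint convex on $[1,\infty]$. Let
$$J(\lambda)=\int\frac{d\omega}{\lambda_i},\qquad \bar J=\sup_{F,\varepsilon}\ \inf_{\Lambda(F,\varepsilon)}J\le1.$$
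Choose a decreasing sequence $\Lambda^k$ of these sets with $\inf_{\Lambda^k}J\ge\bar J-1/k$. For $a,a'\in[0,1]$, with $0/0=0$,
$$\frac{a+a'}2-\frac{2aa'}{a+a'}=\frac{(a-a')^2}{2(a+a')}\ge\frac{(a-a')^2}4.$$
Therefore, if $\lambda,\lambda'\in\Lambda^k$ both have $J\le\bar J+1/k$,
$$\frac14\int\Big(\frac1{\lambda_i}-\frac1{\lambda'_i}\Big)^2d\omega\le\frac{J(\lambda)+J(\lambda')}2-J\Big(\frac{\lambda+\lambda'}2\Big)\le\frac2k.\tag{6}$$
Pick $\lambda^k\in\Lambda^k$ with $J(\lambda^k)\le\bar J+1/k$. By (6), $1/\lambda^k$ converges in $L^2(\omega)$. Write the limit as $1/\lambda$, with $\lambda:I\to[1,\infty]$.

Now fix any $j\in K$. Pick $\tilde\lambda^k\in\Lambda^k\cap\Lambda(\{j\},1/k)$ with $J(\tilde\lambda^k)\le\bar J+1/k$. By (6), $1/\tilde\lambda^k$ has the same limit, so a subsequence of $\tilde\lambda^k$ tends to $\lambda$ almost everywhere. Since $\phi(\cdot,v)$ is continuous from $[1,\infty]$ to $[0,\infty]$, Fatou's lemma gives $G_j(\lambda)\le1$. This proves (e), and with it (i), (ii) and the first claim of (iii).

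*The bound $n$.* Suppose there are $n$ agents and no objection with at most $n$ outcomes. Step 1 then applies to every $F$ with $|F|\le n$. Extend $G_j$ to $\mathbb R^n$ by the same formula. It is convex and $G_j(0)=1$.

Consider the convex sets $[1,\infty)^n$ and $\{G_j\le1+\varepsilon\}$, $j\in K$. Any $n+1$ or fewer of them intersect. If $[1,\infty)^n$ is among them, this is Step 1; if not, they all contain $0$. Helly's theorem says that a finite family of convex sets in $\mathbb R^n$ with this property has a common point. So every $\Lambda(F,\varepsilon)$ is nonempty. Step 2 gives (e), and hence (c).

For sharpness, take equal incomes and $K=\{0,1,\dots,n\}$. Let $u_i(0)=1$, $u_i(i)=(n+2)/2$, and $u_i(j)=1/2$ otherwise. The uniform lottery on $\{1,\dots,n\}$ gives everyone $1+1/(2n)$, so it is an objection to $x=e$. A lottery with fewer than $n$ outcomes omits some $k\ge1$. With $\lambda_k=2$ and $\lambda_i=1$ for $i\ne k$, we have $G_j(\lambda)=1$ for every $j\ne k$. By Lemma A1, that lottery is not an objection. □

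**Proof of Corollary 1:** The first two claims follow from the equivalence of (a) and (e) and from Lemma A2. For the last, substitute $c_i=x_i(1-1/\lambda_i)$. Then (1) with $Y=B_u$ becomes (4) with a finite $\lambda$, and (4) is equivalent to (2). □

**Proof of Lemma 1:** Positivity was shown above. Efficiency holds because a Pareto improvement is an objection.

For existence, let $D\subset K$ be countable and dense. Since $\max u_i=\sup_Du_i$ is measurable in $i$, we may normalize $\max u_i=1$. For $\varepsilon>0$, the weakly continuous function $\int\log(\varepsilon+u_i\cdot q)\,d\omega$ has a maximizer $q_\varepsilon$ on the compact set $Q$. Differentiating in the direction of $\delta_j$ gives
$$\int\frac{\varepsilon+u_i(j)}{\varepsilon+u_i\cdot q_\varepsilon}\,d\omega\le1.$$
Let $q$ be a weak limit along a sequence $\varepsilon\to0$, and let $x=u\cdot q$. By Fatou's lemma, $\{i\mid x_i=0<u_i(j)\}$ is null for each $j\in D$, so $x$ is strictly positive. By Fatou's lemma again, $\lambda\equiv1$ sustains $x$. □

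### 7.2 Proofs of Theorems 2 and 3

Consider a compact $n$-person problem $B=B_u$ with $\sum_i\omega_i=1$. Let $b_i=\max_{y\in B}y_i$ and $\underline\omega=\min_i\omega_i$, and let $\|\cdot\|$ be the maximum norm. Since $\phi(\lambda,v)\ge v$ for $v\ge1$, (4) shows that whenever $\lambda$ sustains $x$,
$$x_i\ge\omega_ib_i\ \text{ for all }i,\qquad x_i=b_i\ \text{ if }\lambda_i=\infty.\tag{7}$$

**Lemma A3:** *Suppose $\lambda$ sustains $x$. Let $P=\{i\mid\lambda_i>1\}$ and $\omega^P=\sum_{i\in P}\omega_ie^i$. There are $\eta\in(0,\underline\omega/2]$ and $\bar\varepsilon>0$ with the following property. If $0<\varepsilon<\bar\varepsilon$ and $\|\omega'-\omega-\varepsilon\omega^P\|\le\eta\varepsilon$, then some $x'\in E_{\omega'}(B)$ has $|x_i'-x_i|\le\varepsilon x_i$ for all $i$.*

**Proof:** Rescale utilities so that $x=e$. Choose $\bar\varepsilon\le1$ with $1+\bar\varepsilon\le\lambda_i$ for $i\in P$. Put $\rho=\eta\varepsilon$, where $\eta\le\underline\omega/2$ will be fixed below. The letter $C$ denotes constants that depend only on $\omega$ and $n$.

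Replace each infinite $\lambda_i$ by $M\ge2$. By (4) and (7), the compact sets $\{y\in B\mid\sum_i\omega_i\phi(\lambda_i,y_i)\ge1+\rho^2\}$ decrease with $M$ and have empty intersection. One of them is therefore empty. From now on $\lambda$ is the resulting finite vector, so that $\sum_i\omega_i\phi(\lambda_i,y_i)\le1+\rho^2$ on $B$.

Let $\varepsilon_i=\varepsilon$ for $i\in P$ and $\varepsilon_i=0$ otherwise. Define
$$w_i=(1+\varepsilon_i)\omega_i,\qquad c_i=1-\frac{1+\varepsilon_i}{\lambda_i}\in[0,1),\qquad g_i(y)=\frac{y_i-c_i}{1-c_i}.$$
Let $W=\sum_iw_i$ and $W'=\sum_i\omega'_i$, and note that $\|\omega'-w\|\le\rho$. We have $w_ig_i(y)=\omega_i(1+\varepsilon_i+\lambda_i(y_i-1))$, and so
$$w_ig_i(y)^+\le\omega_i\phi(\lambda_i,y_i)+\omega_i\varepsilon_i.$$
If $y_i<c_i$, then $i\in P$ and the left side is zero, so this inequality has slack at least $\underline\omega\varepsilon$. Summing, we obtain for $y\in B$
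$$\sum_iw_ig_i(y)^+\le\begin{cases}W+\rho^2&\text{if }y\ge c,\\ W+\rho^2-\underline\omega\varepsilon&\text{otherwise.}\end{cases}\tag{8}$$

Let $x'$ maximize $\prod_ig_i(y)^{\omega'_i}$ over $\{y\in B\mid y\ge c\}$, and put $z_i=g_i(x')$. Since $e$ is feasible, $z_i>0$. By (8), $z_i\le C$. The first-order condition is
$$\sum_i\omega_i'\,g_i(y)/z_i\le W'\qquad\text{for all }y\in B.\tag{9}$$
Using (9) at $y=e$ and then (8) at $y=x'$,
$$\sum_i\omega_i'\frac{(z_i-1)^2}{z_i}\le\sum_i\omega_i'(z_i-1)\le\rho^2+n\rho\|z-e\|.$$
Since $\omega_i'\ge\underline\omega/2$ and $z_i\le C$, it follows that $\|z-e\|\le C\rho$. For small $\eta$, this gives $\omega_i'/z_i\le(1+C\rho)w_i$. Hence, for $y\in B$ with $y\not\ge c$,
$$\sum_i\omega_i'\,g_i(y)^+/z_i\le(1+C\rho)(W+\rho^2-\underline\omega\varepsilon)\le W'+C\eta\varepsilon-\underline\omega\varepsilon.$$
For small $\eta$, this is at most $W'$. For $y\ge c$, the same bound is (9). Since $g_i(y)/z_i=(y_i-c_i)/(x_i'-c_i)$, we conclude that $x'\in E_{\omega'}(B)$. Finally, $|x_i'-1|=(1-c_i)|z_i-1|\le C\eta\varepsilon\le\varepsilon$ for small $\eta$. □

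**Proof of Theorem 2:** *(i)* We have $E_\omega\subset L_\omega$ by Theorem 1. By Lemma A3, the graph of $E$ is dense in the graph of $L$. It remains to show that the latter is closed.

Let $x^k\in L_{\omega^k}(u)$ be sustained by $\lambda^k$, and let $(\omega^k,x^k)\to(\omega,x)$, with incomes normalized. By (7), $x$ is strictly positive. Pass to a subsequence with $\lambda^k\to\lambda$ in $[1,\infty]^n$. If $\lambda_i<\infty$, then $\phi(\lambda_i^k,y_i/x_i^k)\to\phi(\lambda_i,y_i/x_i)$.

If $\lambda_i=\infty$, then $x_i=b_i$, since otherwise $\phi(\lambda_i^k,b_i/x_i^k)\to\infty$, contrary to (4). As $x_i^k\le b_i$, we then have $\phi(\lambda_i^k,y_i/x_i^k)\ge\phi(\infty,y_i/x_i)$ for all $y\in B$. So (4) passes to the limit, and $x\in L_\omega(u)$.

*(ii)* By (i), $\operatorname{cl}E_\omega\subset L_\omega$. The exceptional set is therefore the union, over $V$ in a countable base of open sets, of
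$$Z_V=\{\omega\mid L_\omega(u)\cap V\ne\emptyset,\ E_\omega(B)\cap V=\emptyset\}.$$
Let $\omega\in Z_V$ and apply Lemma A3, after normalizing incomes, to some $x\in L_\omega(u)\cap V$. Here $P\ne\emptyset$, since $x$ is not equitable. The vectors $\varepsilon(\omega^P+\xi)$ with $\varepsilon>0$ and $\|\xi\|<\eta$ form an open cone, and its short elements have small $\varepsilon$. So there are an open circular cone $\Gamma$ and $d>0$ such that $\omega+\gamma\notin Z_V$ whenever $\gamma\in\Gamma$ and $\|\gamma\|<d$.

We may take the axis and aperture of $\Gamma$, as well as $d$, to be rational. Split $Z_V$ according to $(\Gamma,d)$, and split each part into countably many pieces of diameter less than $d$. No two points of a piece differ by an element of $\Gamma\cup-\Gamma$. Each piece thus lies in the graph of a Lipschitz function on the hyperplane orthogonal to the axis of $\Gamma$.

*(iii)* We begin with a weighted form of the argument for Lemma 2 of Gul and Pesendorfer (2020). Suppose $z\in B$ has $z_i\ge\omega_ib_i$ for $i=1,2$, and maximizes $a\cdot y$ on $B$ for some strictly positive $a$. We claim that $z\in E_\omega(B)$.

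Scale $a$ so that the smaller of the numbers $\lambda_i=a_iz_i/\omega_i$ equals $1$. The left side of (4) for $z$ is $\sum_i(\omega_i+a_i(y_i-z_i))^+$. If both terms are positive, it is at most $1$. Otherwise, it suffices to show $a_i(b_i-z_i)\le\omega_l$ for $l\ne i$. From $z_i\ge\omega_ib_i$ we get $a_i(b_i-z_i)\le\omega_l\lambda_i$. From $b_ie^i\in B$ we get $a_i(b_i-z_i)\le a_lz_l=\omega_l\lambda_l$. This proves the claim.

Now let $x\in L_\omega(u)\setminus E_\omega(B)$. By Corollary 1 and (7), we may assume $x_1=b_1$. Then $x_2<b_2$, since otherwise the claim applies with $a=e$. The function $f(t)=\max\{y_1\mid(y_1,t)\in B\}$ is concave on $[0,b_2]$ and hence continuous at $x_2$. By efficiency, $f(t)<f(x_2)$ for $t>x_2$. So $f$ has a finite negative supergradient at each $t\in(x_2,b_2)$. By (7) and the claim, $(f(t),t)$ is equitable for $t$ slightly above $x_2$. These points tend to $x$.

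*The case $n\ge3$.* Fix $\beta,\gamma>0$ with $\beta+\gamma<1$. Let $K=[0,1]\cup\{*\}$, let $u(*)=e^2/\beta$, and let
$$u_1(t)=1-t^2,\qquad u_2(t)=1-t,\qquad u_i(t)=1+\frac{1-\gamma}{\gamma}\,t\quad(i\ge3).$$
We show that a normalized $\omega$ is exceptional whenever
$$\omega_2=\beta\qquad\text{and}\qquad\frac{\beta\gamma}{1-\gamma}<\sum_{i\ge3}\omega_i\le\gamma.$$
This suffices, since any given $\omega$ qualifies for $\beta=\omega_2$ and $\gamma=\sum_{i\ge3}\omega_i$.

The payoff $e=u(0)$ is sustained by $(\infty,1,\dots,1)$. Indeed, the left side of (2) equals $1$ at $0$ and at $*$. At $t>0$ it is at most $\beta(1-t)+\gamma+(1-\gamma)t\le1$. So $e\in L_\omega(u)$.

On the other hand, $e\notin E_\omega(B)$. If a finite $\lambda$ sustained $e$, outcome $*$ would force $\lambda_2=1$. The left side of (2) would then equal $1$ at $t=0$, with right derivative at least $-\beta+\frac{1-\gamma}\gamma\sum_{i\ge3}\omega_i>0$.

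Now let $z=u\cdot q$ be equitable, with base $c$. Inequality (1) at $u(*)$ gives
$$(1-\beta)c_2\le z_2-1.\tag{10}$$
In particular $z_2\ge1$. Since $z\ne e$, this requires $q(\{*\})>0$. By Lemma A2, $\int(u_i-c_i)^+dq=z_i-c_i$, so $u_i\ge c_i$ holds $q$-almost surely. Hence $c_i=0$ for $i\ne2$.

If equitable payoffs converged to $e$, their bases would thus converge to $0$ by (10). Taking limits in (1) would give $e\in E_\omega(B)$, a contradiction. □

**Proof of Theorem 3:** Merge the agents of each type $k$ into one agent with their total income $\omega_k$. The payoff of a lottery has the same objections before and after merging. So a Lindahl payoff $x$ is also a Lindahl payoff of the merged problem, whose bargaining set we call $B$.

Rescale so that $x=e$, let $\lambda$ sustain $x$ in the merged problem, and let $S=\{k\mid\lambda_k=\infty\}$. By (7), $y_k\le1$ for $k\in S$ and $y\in B$. The function $g(y)=1-\sum_{k\notin S}\omega_k\phi(\lambda_k,y_k)$ is continuous, and by (4) it satisfies $g(y)\ge\omega(\{k\in S\mid y_k=1\})$ on $B$. Define
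$$\kappa(\sigma)=\sup_{y\in B}\big[\omega(\{k\in S\mid y_k\ge1-\sigma\})-g(y)\big]^+.$$
This function is nondecreasing. Since $B$ is compact, $\kappa(\sigma)\to0$ as $\sigma\to0$. For $\theta\in(0,1)$, let $\ell(\theta)$ be the least positive integer with $\kappa(1/\ell)\le\theta\underline\omega$. Put
$$h(v)=\int_0^1\phi(\ell(\theta),v)\,d\theta,\qquad0\le v\le1.$$
Then $h$ is continuous and $h\le h(1)=1$. If $\phi(\ell(\theta),1-\sigma)>0$, then $\sigma<1/\ell(\theta)$, and so $\theta\ge\kappa(\sigma)/\underline\omega$. Hence $h(1-\sigma)\le(1-\kappa(\sigma)/\underline\omega)^+$.

We claim that
$$\sum_{k\in S}\omega_kh(y_k)\le g(y)\qquad\text{for all }y\in B.\tag{11}$$
Let $T=\{k\in S\mid h(y_k)>0\}$. If $T$ is empty, use $g\ge0$. Otherwise, let $l$ minimize $y_l$ over $T$ and put $\sigma=1-y_l$. Then $\omega_lh(y_l)\le\omega_l-\kappa(\sigma)$. The sum in (11) is therefore at most $\omega(T)-\kappa(\sigma)\le g(y)$.

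Charge types $k\in S$ the prices $h(u_k)$ and the other types the prices $\phi(\lambda_k,u_k)$. For $k\in S$, no plan has utility above $1$, and every plan with utility $1$ costs exactly $1$. For the other types, (5) applies. By (11), revenue never exceeds $1$. As in Lemma A2, these are equilibrium prices. They are continuous in own utility.

If $\omega$ is atomless, choose a measurable $i\mapsto\theta_i$ that is uniformly distributed on $(0,1)$ within each type. Give agent $i$ of type $k$ the parameter $\ell(\theta_i)$ if $k\in S$, and $\lambda_k$ otherwise. These parameters are finite, and by (11) they sustain $x$ in the original problem. By Corollary 1, $x\in E(B_u)$. The reverse inclusion follows from Theorem 1.

For the last statement, let $\omega$ be uniform on $I=[0,2]$ and let $K=[0,1]$. Let $u_i(t)=1-(t-i)^+$ for $i<1$, and $u_i(t)=1+t$ for $i\ge1$. Take $\lambda_i=\infty$ in the first group and $\lambda_i=1$ in the second. For $x=e=u(0)$, the left side of (2) is $\frac{1-t}2+\frac{1+t}2=1$ at every $t$. So $e\in L(u)$.

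Replacing $\lambda$ by any finite profile weakly raises the integrand everywhere. For each $i<1$, it strictly raises it on an interval of outcomes just above $i$. By Tonelli's theorem, the average over $t$ of the left side of (2) then exceeds $1$. Hence $e\notin E(B_u)$. □

### 7.3 Proofs of Theorems 4 and 5

**Proof of Theorem 4:** Let $x\in L(u)$ and take the prices of Corollary 1. If a coalition blocked $x$, then (5) and (2) would give
$$\sum_i\omega_it_i<\sum_{i:\,t_i>0}\omega_it_i\,p_i\cdot r_i\le\sum_i\omega_i\,p_i\cdot\nu\le\nu(K),$$
a contradiction.

Conversely, let $x\in B_u\setminus L(u)$. If $x_i=0$, agent $i$ blocks alone with $\omega_ir^0$. Otherwise, Theorem 1 gives a lottery $r$ with $\sum_i\omega_i\tau_i(r)>1$. Some $k$ has $\tau_k(r)>1$. Choose rational $t_i\in[0,\tau_i(r)]$ such that $1\le t_k<\tau_k(r)$ and $\sum_i\omega_it_i\ge1$.

Let $r_k=r/t_k$, so that $u_k\cdot r_k>x_k$. For $i\ne k$ with $t_i>0$, let $r_i$ be the plan of Lemma A1. If $N$ is a common denominator of the $t_i$, the coalition with $Nt_i$ copies of each $i$ blocks $x$ with $\nu=Nr$. □

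**Proof of Theorem 5:** If $U$ is linear, Theorem 1 applies. Since $E\subset E^*$, it remains to assume that $E\subset L$ in every society for $U$ and to prove that $U$ is linear.

Let $w^j=U(\delta_j)$. By concavity, $U(r)\ge w\cdot r$ on $\bar Q$. Call $q\in Q$ *regular* if it has full support, does not maximize $U$, and is a point of differentiability of $U|_Q$. For a regular $q$, there is a unique $v\in\mathbb R^K$ such that $v\cdot r\ge U(r)$ on $Q$, with equality at $q$. This vector is not constant, and $v\ge w$. Also $U(q)>0$, so when working with one regular $q$ we may rescale $U$ to make $U(q)=1$.

*Step 1.* Fix a regular $q$ and an outcome $j$. Let $y=(e-e^j)/(1-q^j)$. Let $\beta=0$ or $0<\beta<v^j-w^j$, and put $\pi=v+\beta(y-e)$. Note that $y\cdot q=\pi\cdot q=1$. We show that $q$ maximizes $U$ over $\{r\in\bar Q\mid\pi\cdot r\le1\}$.

There is $M>0$ such that $U(r)\le(\pi+My)\cdot r$ on $Q$. This is clear if $\beta=0$. If $\beta>0$, then $U(r)<\pi\cdot r$ in a neighborhood of $\delta_j$, and $y\cdot r$ is bounded away from zero on the rest of $Q$.

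Give the agent with utility $U$ income $1$. Add an agent with utility vector $y$ and income $M$. For each $l\in K$, add an agent with utility vector $e^l/q^l$ and income $q^l(W-\pi^l-My^l)$, where $W$ is large enough to make these incomes positive. Total income is $W$. The lottery $q$ gives everyone utility $1$, and no other lottery does.

Take $\lambda=1+\beta/M$ for the second agent and $\lambda=1$ for all others. At any $r\in Q$, the income-weighted sum of the values of $\phi$ is
$$U(r)+\big(My\cdot r+\beta(y\cdot r-1)\big)^++W-(\pi+My)\cdot r.$$
This equals $W+\max\{U(r)-v\cdot r,\ U(r)-(\pi+My)\cdot r\}$, which is at most $W$. The payoff of $q$ is therefore equitable. By hypothesis, $q$ is part of a Lindahl equilibrium.

No agent is satiated at $q$, so by concavity all spend their entire budgets. Each added agent has utility zero for some outcomes and a common positive utility for the rest. Since $q$ has full support and is a cheapest solution, the former outcomes are free to her and the latter have a common price. Her price vector thus equals her utility vector.

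Full support also implies that every outcome raises the same revenue, namely $W$ in these units. Subtracting the payments of the added agents shows that the first agent faces the prices $\pi$. This proves Step 1.

*Step 2: if $q$ is regular and $v^j>w^j$, then $v^j<v^l$ for all $l\ne j$.* Apply Step 1 with $\beta>0$. The plan $0$ satisfies the budget constraint strictly, so there is a multiplier $\alpha\ge0$ with $U(r)\le1+\alpha(\pi\cdot r-1)$ on $\bar Q$. Taking $r=0$ gives $\alpha\le1$. Uniqueness of $v$ gives $v-e=\alpha(\pi-e)$. Hence $\alpha>0$ and
$$(1-\alpha)(v-e)=\alpha\beta(y-e).$$
Since $y\ne e$, we have $\alpha<1$. So $v-e$ is a positive multiple of $y-e$, as required.

*Step 3: $U(r)=w\cdot r$ on $Q$.* Let $k$ minimize $w^k$, and let $q$ be regular. Suppose $v^j>w^j$ for some $j\ne k$. By Step 2, $v^j<v^k$. Step 2 applied to $k$ then forces $v^k=w^k$. This gives $w^j<w^k$, a contradiction. Thus $v^j=w^j$ for all $j\ne k$, and
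$$(v^k-w^k)q^k=U(q)-w\cdot q.$$
We have $U(\delta_k)=\min_QU<\max_QU$, and a concave function is differentiable almost everywhere. So some sequence of regular lotteries converges to $\delta_k$. Along it, $v\to w$ in the original scale of $U$. Hence $U(r)\le w\cdot r$ on $Q$.

*Step 4.* Take a regular $q$, normalize $U(q)=1$, and apply Step 1 with $\beta=0$. Now $\pi=v=w$. Since $w$ is not constant, some full-support $q'\in Q$ has $w\cdot q'>1$. The plan $\hat r=q'/(w\cdot q')$ is affordable and lies in the interior of $\bar Q$. So $U(\hat r)\le1=w\cdot\hat r$. The nonnegative concave function $U(r)-w\cdot r$ thus vanishes at an interior point of $\bar Q$, and hence everywhere. □

## References

Arrow, K. J., E. W. Barankin and D. Blackwell (1953) "Admissible Points of Convex Sets," in *Contributions to the Theory of Games II*, Princeton University Press, 87–91.

Braverman, M., J. Liu, E. Xue and C. Zhou (2026) "Stronger Core Results with Multidimensional Prices," arXiv:2603.17862.

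Debreu, G. and H. Scarf (1963) "A Limit Theorem on the Core of an Economy," *International Economic Review*, 4, 235–246.

Delbaen, F. and W. Schachermayer (1994) "A General Version of the Fundamental Theorem of Asset Pricing," *Mathematische Annalen*, 300, 463–520.

Fain, B., A. Goel and K. Munagala (2016) "The Core of the Participatory Budgeting Problem," *Web and Internet Economics*, 384–399.

Florenzano, M. and E. L. del Mercato (2006) "Edgeworth and Lindahl–Foley Equilibria of a General Equilibrium Model with Private Provision of Pure Public Goods," *Journal of Public Economic Theory*, 8, 713–740.

Foley, D. K. (1970) "Lindahl's Solution and the Core of an Economy with Public Goods," *Econometrica*, 38, 66–72.

Gul, F. and W. Pesendorfer (2020) "Lindahl Equilibrium as a Collective Choice Rule," arXiv:2008.09932.

Gul, F. and W. Pesendorfer (2025) "Pseudo Lindahl Equilibrium as a Collective Choice Rule," *Review of Economic Studies*, doi:10.1093/restud/rdaf043.

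Hylland, A. and R. Zeckhauser (1979) "The Efficient Allocation of Individuals to Positions," *Journal of Political Economy*, 87, 293–314.

Kelly, F. (1997) "Charging and Rate Control for Elastic Traffic," *European Transactions on Telecommunications*, 8, 33–37.

Konovalov, A. (2005) "The Core of an Economy with Satiation," *Economic Theory*, 25, 711–719.

Kroer, C. and D. Peters (2025) "Computing Lindahl Equilibrium for Public Goods with and without Funding Caps," arXiv:2503.16414.

Tao, Y. and W. Zheng (2025) "Fisher Meets Lindahl: A Unified Duality Framework for Market Equilibrium," arXiv:2511.04572.

Vasil'ev, V., S. Weber and H. Wiesmeth (1995) "Core Equivalence with Congested Public Goods," *Economic Theory*, 6, 373–387.

Žitković, G. (2010) "Convex Compactness and Its Applications," *Mathematics and Financial Economics*, 3, 1–12.
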